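\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{The exact potential function of graphs and uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A degree sequence is \emph{potentially $H$-graphic} when at least one of its realizations contains $H$. In 1991, Erd\H{o}s, Jacobson and Lehel asked for $\sigma(H,n)$, the least even sum that forces an $n$-term graphic sequence to be potentially $H$-graphic. Ferrara, LeSaulnier, Moffatt and Wenger found its leading term.

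We determine $\sigma(H,n)$ exactly for every graph $H$ of order $k$ and every $n\ge 70k^2$. The bound on $n$ is best possible up to the constant factor. We also treat all uniform hypergraphs $H$: for large $n$, the function $\sigma(H,n)$ is the sum of a polynomial and a periodic function, and both can be computed from $H$. For a class that includes complete hypergraphs and matchings we obtain a closed formula. Finally, we disprove a conjecture of Ferrara and Schmitt.
\end{abstract}

\maketitle

\section{Introduction}

Graphs and hypergraphs are assumed to be finite and simple. An \emph{$r$-graph} is an $r$-uniform hypergraph, which we often identify with its edge set. We write $e(G)$, $\Delta(G)$ and $\alpha(G)$ for the number of edges, the maximum degree and the independence number of $G$, and $\tau(G)$ for the least size of a \emph{cover}, that is, a set of vertices meeting every edge. In a graph, $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$. The join of graphs is denoted by $\vee$, and $A+v$ and $A-v$ stand for $A\cup\{v\}$ and $A\setminus\{v\}$.

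A \emph{realization} of a sequence $\pi=(d_1,\dots,d_n)$ is a graph with these degrees, and $\pi$ is \emph{graphic} if it has one. We list terms in nonincreasing order and denote their sum by $\sigma(\pi)$. The sequence $\pi$ is \emph{degree sufficient} for a graph with degrees $h_1\ge\dots\ge h_k$ if $d_j\ge h_j$ for all $j\le k$. For a family $\cF$ of graphs, $\pi$ is \emph{potentially $\cF$-graphic} if some realization has a member of $\cF$ as a subgraph. A graphic sequence that is not potentially $\cF$-graphic will be called \emph{$\cF$-safe}, and so will each of its realizations. We write $H$ in place of $\{H\}$.

The theory of $H$-safe sequences is modeled on that of $H$-free graphs. There, the Erd\H{o}s--Stone--Simonovits Theorem \cite{ESS,ES} gives the maximum number of edges up to $o(n^2)$, and Erd\H{o}s \cite{Erd} and Pikhurko and Taraz \cite{PT} described the shape of the degree sequence. Erbes, Ferrara, Martin and Wenger \cite{EFMW} proved a corresponding approximate description of $H$-safe sequences. Our aim is to pass from approximate to exact results. It turns out that the degree sequence version of Tur\'an's problem can be solved exactly for every $H$ once $n$ is large, and that this remains true for hypergraphs.

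\subsection{The Potential Function $\sigma(H,n)$}

The following problem goes back to Erd\H{o}s, Jacobson and Lehel \cite{EJL}.

\begin{quote}
Find the least even integer $\sigma(H,n)$ such that no $n$-term graphic sequence with sum at least $\sigma(H,n)$ is $H$-safe.
\end{quote}

Thus $\sigma(H,n)-2$ is the largest sum of an $n$-term $H$-safe sequence. Erd\H{o}s, Jacobson and Lehel conjectured that $\sigma(K_k,n)=(k-2)(2n-k+1)+2$ for large $n$, and the proof was completed by Li, Song and Luo \cite{LSL}. Many other special graphs have been treated; see \cite{FS,GJL,LH}.

Let $H$ be a graph of order $k$ with at least one edge, and put $\alpha=\alpha(H)$. For $\alpha+1\le i\le k$, let $\cH_i$ be the family of $i$-vertex induced subgraphs of $H$, and let
\[
\nabla_i=\min_{F\in\cH_i}\Delta(F),\qquad \ts_i(H)=2(k-i)+\nabla_i-1,\qquad \ts(H)=\max_i\ts_i(H).
\]

\begin{thm}[Ferrara, LeSaulnier, Moffatt and Wenger \cite{FLMW}]\label{thm:FLMW}
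For every graph $H$ with at least one edge, $\sigma(H,n)=\ts(H)n+o(n)$.
\end{thm}

Let $I(H)$ be the set of indices $i$ with $\ts_i(H)=\ts(H)$. We always have $\ts(H)\ge 2(k-\alpha-1)$. In the terminology of \cite{EFMW2}, $H$ is of \emph{Type 1} if this inequality is strict and of \emph{Type 2} otherwise.

Yin \cite{Yin} showed that $\sigma(H,n)\le\ts(H)n+k^2-3k+4$ for large $n$. The work closest to ours is that of Yin and G.~Li \cite{YG}. They studied the precise value of $\sigma(H,n)$ for Type 1 graphs, and found it for those Type 2 graphs that have $I(H)=\{\alpha+1\}$ and contain $\alpha+1$ vertices spanning exactly one edge. We claim no priority for the eventual value in those cases. A difficulty with Type 2 graphs is that stability can fail: a safe sequence of maximum sum may be far from all the sequences that give the lower bound in Theorem~\ref{thm:FLMW} (see \cite{EFMW2}).

\subsection{Main Results}

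Note that if $i\in I(H)$ and $\nabla_i=1$, then $i=\alpha+1$. For each $i\in I(H)$ we define a nonnegative integer $c_i$, which depends only on the family $\cH_i$.

\begin{enumerate}
\item If $\nabla_i\ge2$, then $c_i$ is the maximum of $\sum_{j=1}^i(x_j-\nabla_i+1)$ over the integer sequences
\[
i-2\ge x_1\ge\dots\ge x_i=\nabla_i-1
\]
that are degree sufficient for no member of $\cH_i$. (The constant sequence is one.)
\item If $\nabla_i=1$, then $c_i$ is the largest sum of an $\cH_{\alpha+1}$-safe sequence with $4\alpha^2$ terms.
\end{enumerate}

\begin{thm}\label{thm:main}
If $H$ is a graph of order $k$ with at least one edge and $n\ge 70k^2$, then
\[
\sigma(H,n)=2+2\max_{i\in I(H)}\left\lfloor\frac{\ts(H)\,n-(k-i)(k-i+\nabla_i)+c_i}{2}\right\rfloor .
\]
\end{thm}

For example, $I(K_{3,3})=\{4\}$ and $\cH_4=\{C_4,K_{1,3}\}$. The best sequence in (1) is $(2,2,2,1)$, so $\sigma(K_{3,3},n)=2\lfloor(5n-3)/2\rfloor$ for large $n$. For $C_6$ we have $I(C_6)=\{4\}$, $\nabla_4=1$ and $c_4=2$, which gives $4n-2$.

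The definitions above make sense for $r$-graphs, with realizations taken to be $r$-graphs. For an $r$-graph $H$, let $\sigma(H,n)$ be the least multiple of $r$ that exceeds the sum of every $n$-term $H$-safe sequence.

\begin{thm}\label{thm:hyper}
Let $r\ge2$ and let $H$ be an $r$-graph with at least one edge. There are a polynomial $Q$, a periodic function $\beta$ and an integer $n_0$ such that
\[
\sigma(H,n)=Q(n)+\beta(n)\qquad\text{for all } n\ge n_0 .
\]
There is an algorithm that computes $Q$, $\beta$ and $n_0$ from $H$.
\end{thm}

For $r\ge3$ the leading term depends only on the cover number.

\begin{thm}\label{thm:critical}
Let $r\ge3$, let $H$ be an $r$-graph with at least one edge, and let $\tau=\tau(H)$. Then
\[
\frac{\sigma(H,n)}r=\binom nr-\binom{n-\tau+1}r+1+O(n^{r-2}).
\]
The error term is zero for all large $n$ if and only if some $\tau-1$ vertices of $H$ meet all of its edges but one.
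\end{thm}

In particular, the complete $r$-graph of order $k$ has $\sigma(H,n)=r\binom nr-r\binom{n-k+r}r+r$ for large $n$. This extends the theorem of Li, Song and Luo to every uniformity.

In Section~\ref{sec:sharp} we show that Theorem~\ref{thm:main} requires $n$ to be quadratic in $k$. We also show that the finite problem in (2) is unavoidable, since every value $\sigma(F,m)-2$, however small $m\ge|V(F)|$ is, arises as the constant of a graph built from $F$ and $m$. The same section contains the counterexample to the conjecture of Ferrara and Schmitt.

Our proofs do not use Theorem~\ref{thm:FLMW} or any stability theorem. Among the safe sequences of maximum sum we take one with the largest sum of squares, and we examine why it cannot be made more uneven. This is a version of the shifting technique \cite{Fr}, adapted to a property that shifting need not preserve.

\section{Preliminaries}

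Throughout this section, $\cF$ is a nonempty family of $r$-graphs of order $k$, each with at least one edge. We regard a sequence as a function $d$ on a fixed vertex set. Our first tool concerns graphs.

\begin{thm}[Yin and J.~Li \cite{YL}]\label{thm:YL}
A graphic sequence with $d_k\ge k-1$ and $d_j\ge 2(k-1)-j$ for $1\le j\le k-1$ is potentially $K_k$-graphic.
\end{thm}

Consequently, an $\cF$-safe graph has at most $k-1$ vertices of degree greater than $2k-4$.

A vertex of an $r$-graph is \emph{dominating} if every $r$-set containing it is an edge. For $0\le p<k$, let $\cF^{(p)}$ consist of the $r$-graphs obtained by deleting $p$ vertices from a member of $\cF$. The following facts are standard for graphs; compare \cite{FLMW}.

\begin{lem}\label{lem:basic}
Let $G$ be an $r$-graph.
\begin{itemize}
\item[(a)] If $G$ is $\cF$-safe, then so are its induced subgraphs.
\item[(b)] If $G$ is $\cF$-safe and has at least $k$ vertices, then it remains $\cF$-safe when isolated vertices are added.
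\item[(c)] If $G$ has at least $k$ vertices and $P$ is a set of $p<k$ dominating vertices, then $G$ is $\cF$-safe if and only if $G-P$ is $\cF^{(p)}$-safe.
\end{itemize}
\end{lem}

\begin{proof}
For (a), an induced subgraph can be replaced by any $r$-graph with the same degrees. For (b), the new vertices are isolated in every realization, so a copy of $F\in\cF$ can use spare old vertices in their place. For (c), the vertices of $P$ are dominating in every realization $G'$. Hence $G'$ contains a member of $\cF$ exactly when $G'-P$ contains a member of $\cF^{(p)}$.
\end{proof}

For distinct vertices $u,x$ of an $r$-graph $G$, let
\[
D(u,x)=\{e\in G:\ u\in e,\ x\notin e,\ e-u+x\notin G\}.
\]
To \emph{move} $e\in D(u,x)$ from $u$ to $x$ is to replace it by $e-u+x$. Since
\begin{equation}\label{eq:D}
|D(u,x)|-|D(x,u)|=d_G(u)-d_G(x),
\end{equation}
some edge can be moved from $u$ to $x$ whenever $d_G(u)>d_G(x)$. This yields a sufficient condition for realizability, of a kind studied in \cite{Beh}.

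\begin{lem}\label{lem:real}
Let $j\ge2$ and $M\ge1$. A sequence with terms in $\{0,\dots,M\}$ whose sum is divisible by $j$ and at least $M(M+j+1)$ is the degree sequence of a $j$-graph.
\end{lem}

\begin{proof}
Let the sum be $jm$, and put $w=\lfloor jm/M\rfloor\ge M+j+1$. The sequence has at least $w$ terms, and $j\binom wj\ge w(w-1)>M(w+1)>jm$. We can therefore place $m$ edges on the $w$ vertices with the largest prescribed degrees. Move edges among these vertices until their degrees differ by at most one; all of them are then at least $M$. Now repeatedly move an edge from a vertex above its prescribed degree to a vertex below its prescribed degree. The former is always one of the first $w$ vertices and the latter never is, so the former has the larger current degree and the move is possible.
\end{proof}

An $\cF$-safe sequence with $n\ge k$ terms is \emph{optimal} if it has the largest sum among such $n$-term sequences and, subject to that, the largest sum of squares. Let $\pi^{x\to u}$ be obtained from $\pi$ by subtracting $1$ from $d(x)$ and adding $1$ to $d(u)$. A pair $(u,x)$ of distinct vertices is \emph{loose} if $d(u)\ge d(x)$ and $\pi^{x\to u}$ has a realization.

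\begin{lem}\label{lem:transfer}
Let $\pi$ be optimal and let $(u,x)$ be loose. Then some realization $G^*$ of $\pi^{x\to u}$ contains a copy $F$ of a member of $\cF$. For any such $G^*$ and $F$, the following hold in $G^*$, where $d$ denotes degrees in $\pi$.
\begin{itemize}
\item[(a)] $D(u,x)\subseteq F$ and $|D(u,x)|\ge d(u)-d(x)+2$.
\item[(b)] For every $y\notin\{u,x\}$, either $D(u,y)\subseteq F$ or $D(y,x)\subseteq F$.
\end{itemize}
\end{lem}

\begin{proof}
The sequence $\pi^{x\to u}$ has the same sum as $\pi$ and a larger sum of squares, so it is not safe. Moving an edge of $D(u,x)\setminus F$ would give a realization of $\pi$ containing $F$. Together with \eqref{eq:D}, this proves (a).

For (b), suppose that $e\in D(u,y)\setminus F$ and $e'\in D(y,x)\setminus F$. Replace $e,e'$ by $e-u+y,\ e'-y+x$. In each of these two pairs exactly one set contains $y$, so the sets are distinct. Again we obtain a realization of $\pi$ containing $F$.
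\end{proof}

For the rest of this section, $r=2$. The next lemma is the main step toward Theorem~\ref{thm:main}. Its proof is given in Section~\ref{sec:key}.

\begin{lem}\label{lem:key}
If $\pi=(d_1,\dots,d_n)$ is optimal for $\cF$, then $d_1=n-1$, or $d_1\le4k$, or $\pi$ has at most $k^2$ positive terms.
\end{lem}

We need two estimates to handle the last two outcomes. The first is a variant of a lemma in \cite{EFMW} and uses the same edge exchange.

\begin{lem}\label{lem:bounded}
Let $G$ be an $F$-safe graph with $\Delta(G)\le M$ whose degree sequence is degree sufficient for $F$. Then $e(G)\le2M^2+e(F)$.
\end{lem}

\begin{proof}
Place $F$ on $V(G)$ so that $d_F(v)\le d_G(v)$ for all $v\in V(F)$. We may assume that no realization has more edges in common with $F$ than $G$ does. Take $vw\in F\setminus G$. There are edges $va,wb\in G\setminus F$, possibly with $a=b$. Every edge meeting $N[a]$ meets $N(a)$, so there are at most $M^2$ such edges, and likewise for $b$. If the bound fails, then some $yz\in G\setminus F$ avoids $N[a]\cup N[b]$. Replacing $va,wb,yz$ by $vw,ay,bz$ contradicts the choice of $G$.
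\end{proof}

\begin{lem}\label{lem:crude}
Suppose that $\cF$ has a member $F_1$ with maximum degree $\nabla$ and a member $F_2$ with a cover of size $t$. Then every $\cF$-safe graph $G$ of order $m$ satisfies
\[
e(G)\le(2t+\nabla-3)m+15k^2 .
\]
\end{lem}

\begin{proof}
Let $L$ be the set of vertices of degree greater than $2k-4$, and let $R=V(G)\setminus L$. Then $|L|<k$, so $L$ spans at most $k^2/2$ edges.

From $G[R]$, repeatedly delete vertices of degree less than $\nabla$. What remains is safe, and it either has fewer than $k$ vertices or is degree sufficient for $F_1$. Lemma~\ref{lem:bounded} gives $e(G[R])\le(\nabla-1)m+8k^2+k^2/2$.

From the bipartite graph between $L$ and $R$, repeatedly delete vertices of $R$ with degree at most $2t-2$ and vertices of $L$ with degree at most $6k$. This removes at most $(2t-2)m+6k^2$ edges, so it suffices to show that nothing survives.

Suppose otherwise, and take sets $P\subseteq L$ and $W\subseteq R$ of surviving vertices with $|P|=t$ and $|W|=3k$. Replace the surviving bipartite graph by one with the same parts and degrees that has as many edges between $P$ and $W$ as possible. If $v\in P$ and $w\in W$ are nonadjacent, then in this bipartite graph $w$ has at least $t$ neighbors outside $P$ and $v$ has at least $3k$ neighbors outside $W$. These two sets are completely joined, since otherwise a switch of two edges would create $vw$. So, after changing $P$ and $W$ if necessary, we may assume that $P$ is completely joined to $W$.

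Reserve a set $W_0\subseteq W$ of size $k-t$. For each nonadjacent pair $v,v'\in P$ in turn, choose distinct nonadjacent $z,z'\in W\setminus W_0$ such that $vz$ and $v'z'$ are edges, and replace these edges by $vv'$ and $zz'$. The choice is possible because $|N[z]|\le2k-3$, while each vertex of $P$ retains at least $3k-(k-t)-(t-1)>2k$ neighbors in $W\setminus W_0$. The final graph contains $K_t\vee\overline K_{k-t}$, and hence $F_2$, a contradiction.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Before giving the proofs, we show that Theorem~\ref{thm:main} cannot be improved or simplified in three natural ways.

The first two examples share a construction. Let $m\ge2$ and $a=5m$. Let $\cG$ be a family of graphs of order at most $m+2$, each with an edge, that includes a star. Add isolated vertices to each member to bring its order to $a$. Let $H(\cG)$ be the join of all these graphs and a matching $M$ with $4m$ edges.

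This graph has independence number $a-1$, and $M$ shows that $\nabla_i=1$ for $a\le i\le8m$. If $8m<i\le2a-2$, take $\lfloor i/2\rfloor$ vertices from $M$ and $\lceil i/2\rceil$ from one other part. This gives $\nabla_i\le6m$, so $2i-\nabla_i\ge2a$. If $i\ge2a-1$, then $2i-\nabla_i\ge i+1\ge2a$. Since $2a-\nabla_a=2a-1$, we conclude that $I(H(\cG))=\{a\}$.

\begin{prop}
For infinitely many $k$ there is a graph of order $k$ for which the formula in Theorem~\ref{thm:main} fails whenever $k\le n\le k^2/85$.
\end{prop}

\begin{proof}
Let $H=H(\{K_2\})$, so that $k=13m$ and $c_a=0$. Put $p=k-a-1$. According to the formula, the largest safe sum would be
\[
(p+1)(2n-p-2)=p(2n-p-1)+2(n-p-1).
\]
A set of $a+1$ vertices of $H$ either meets both parts of the join or spans at least $m+1$ edges of $M$. Thus every member of $\cH_{a+1}$ has at least $2m+2$ nonisolated vertices. By Lemma~\ref{lem:basic}(c), the graph $K_p\vee(K_{2m+1}\cup\overline K_{n-p-2m-1})$ is $H$-safe. Its degree sum is $p(2n-p-1)+2m(2m+1)$, which is larger than the value above when $n\le2m^2=2k^2/169$.
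\end{proof}

The next result shows that a closed form for the constant in (2) would solve the Erd\H{o}s--Jacobson--Lehel problem for all lengths, including the case of spanning subgraphs.

\begin{prop}
Let $F$ be a graph with at least one edge and let $m\ge|V(F)|$. Let $\cG$ consist of $F$ and all graphs of order $m+1$ or $m+2$ without isolated vertices. If $H=H(\cG)$ and $\tau=\tau(H)$, then for all large $n$,
\[
\sigma(H,n)=(\tau-1)(2n-\tau)+\sigma(F,m).
\]
\end{prop}

\begin{proof}
Apart from $F$ with isolated vertices added, every member of $\cH_a$ has more than $m$ nonisolated vertices. Conversely, a graph with more than $m$ nonisolated vertices contains a member of $\cG$, as one sees by selecting its edges one at a time. Hence a graphic sequence with at least $a$ terms is $\cH_a$-safe exactly when it has at most $m$ positive terms and is $F$-safe. By Lemma~\ref{lem:basic}, $c_a=\sigma(F,m)-2$. Now apply Theorem~\ref{thm:main}.
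\end{proof}

Finally, one might hope that only the index $\alpha+1$ matters once subgraphs are taken into account. Ferrara and Schmitt \cite{FS} made a conjecture that, in view of Theorem~\ref{thm:FLMW}, amounts to the identity
\[
\ts(H)=\max_{H'\subseteq H}\ts_{\alpha(H')+1}(H'),
\]
where $H'$ ranges over the subgraphs with at least one edge. This was left open in \cite{FLMW}.

\begin{prop}
The Ferrara--Schmitt conjecture fails for a graph of order $11$.
\end{prop}

\begin{proof}
Let $X=\{x_1,\dots,x_7\}$ and $Y=\{y_1,\dots,y_4\}$. Let $H$ have the edge $x_1x_2$ and all edges $x_iy_j$ with $i\ne j$, so that $\alpha(H)=6$. Suppose that deleting three vertices leaves maximum degree at most $3$. The vertices of $Y$ have degree $6$, so each surviving one is adjacent to all three deleted vertices. The deleted vertices must then be $x_5,x_6,x_7$, but this leaves $x_1$ with degree $4$. Hence $\nabla_8\ge4$ and $\ts(H)\ge9$.

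Let $H'\subseteq H$ have cover number $t$, where $1\le t\le5$. Then $\ts_{\alpha(H')+1}(H')=2t-3+\nabla$, where $\nabla$ is the least maximum degree obtainable by deleting $t-1$ vertices of $H'$. Deleting $\emptyset$, $\{x_7\}$, $\{x_6,x_7\}$ or $Y$ from $H$ leaves maximum degree $6$, $5$, $4$ or $1$, respectively. So $2t-3+\nabla\le8$ when $t\ne4$.

For $t=4$ we need $\nabla\le3$. Let $C$ be a cover of $H'$ of size $4$. If $C=Y$, then $x_1x_2\notin H'$, and we delete $x_5,x_6,x_7$. If $C\subseteq X$, we delete one vertex of $C$ and two of $Y$. Otherwise some $x\in C\cap X$ has an $H$-neighbor in $C$, and we delete $C-x$; as $d_H(x)\le4$, at most three edges remain. In each case the maximum degree is at most $3$. Thus the conjectured value is at most $8$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:hyper} and \ref{thm:critical}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
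We begin with an observation on definition (2). Suppose that $\nabla_{\alpha+1}=1$, and consider an $\cH_{\alpha+1}$-safe sequence with at least $\alpha+1$ terms. A maximum independent set of $H$ and one further vertex induce a star plus isolated vertices, so every term is at most $\alpha-1$. If at most $\alpha$ terms are positive, the sum is less than $\alpha^2$. Otherwise the sequence is degree sufficient for a member of $\cH_{\alpha+1}$ with maximum degree $1$, and Lemma~\ref{lem:bounded} bounds the sum by $4(\alpha-1)^2+\alpha+1\le4\alpha^2$. In particular, at most $4\alpha^2$ terms are positive. By Lemma~\ref{lem:basic}, the largest sum of an $\cH_{\alpha+1}$-safe sequence is the same for every length that is at least $4\alpha^2$.

Write $\ts=\ts(H)$. Joining $K_p$ to a graph of order $n-p$ increases the degree sum by the even number $p(2n-p-1)$. For $i\in I(H)$ and $p=k-i$ we have
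\begin{equation}\label{eq:sum}
p(2n-p-1)+(\nabla_i-1)(n-p)+c_i=\ts n-p(p+\nabla_i)+c_i .
\end{equation}

For the lower bound, fix $i\in I(H)$. By Lemma~\ref{lem:basic}(c) and \eqref{eq:sum}, we need an $\cH_i$-safe sequence with $n-p$ terms whose sum is $(\nabla_i-1)(n-p)+c_i$ rounded down to an even number. If $\nabla_i=1$, the observation provides one. If $\nabla_i\ge2$, take $x_1,\dots,x_i$ attaining $c_i$, append $n-k$ terms equal to $\nabla_i-1$, and lower the last term by one if the sum is odd. This sequence is graphic by Lemma~\ref{lem:real} with $M=k$, and it is degree sufficient for no member of $\cH_i$.

For the upper bound, let $\pi$ be an optimal $n$-term sequence for $H$. The lower bound gives $\sigma(\pi)\ge\ts n-k^2$. Let $p$ be the number of terms equal to $n-1$. Since $H\subseteq K_{k-\alpha}\vee\overline K_\alpha$, we have $p\le k-\alpha-1$. Put $i=k-p$, and let $\pi'=(x_1,\dots,x_{n-p})$ be the degree sequence left when the dominating vertices are deleted. Then $x_1<n-p-1$. By Lemma~\ref{lem:basic}(c), $\pi'$ is optimal for $\cH_i$; here we use that, for a fixed degree sum, joining $K_p$ changes the sum of squares by a constant. Put $\lambda=\ts-2p$. Then
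\begin{equation}\label{eq:lambda}
\lambda\ge\nabla_i-1,\qquad \lambda\ge2(i-\alpha-1),\qquad \sigma(\pi')\ge\lambda n-k^2,
\end{equation}
and $\lambda=\nabla_i-1$ exactly when $i\in I(H)$. By \eqref{eq:sum}, it suffices to show that $i\in I(H)$ and $\sigma(\pi')\le(\nabla_i-1)(n-p)+c_i$.

\case{Case 1:} $\lambda=0$.

Here $\nabla_i=1$, $i=\alpha+1$ and $i\in I(H)$. The opening observation gives $\sigma(\pi')\le c_i$.

\case{Case 2:} $\lambda\ge1$.

Now $\sigma(\pi')\ge69\lambda k^2$. Some member of $\cH_i$ has a cover of size $i-\alpha$. If $\pi'$ had at most $k^2$ positive terms, then Lemma~\ref{lem:crude} and \eqref{eq:lambda} would give $\sigma(\pi')\le4\lambda k^2+30k^2$, which is too small. So Lemma~\ref{lem:key} gives $x_1\le4k$. Since $\sigma(\pi')>65k^2$, Lemma~\ref{lem:bounded} shows that $\pi'$ is degree sufficient for no member of $\cH_i$.

In particular, $x_i\le\nabla_i-1\le\lambda$. As $\lambda n-k^2\le\sigma(\pi')\le4k^2+x_in$, we must have $x_i=\nabla_i-1=\lambda$. Thus $i\in I(H)$ and $\nabla_i\ge2$.

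Some $i-1$ vertices of $H$ induce a graph of maximum degree at most $\nabla_i-2$. This is clear if $i-1=\alpha$, and otherwise it follows from $\ts_{i-1}(H)\le\ts_i(H)$. Adding any vertex gives a member of $\cH_i$ in which all degrees but one are at most $\nabla_i-1$. Since $\pi'$ is not degree sufficient for this member, $x_1\le i-2$. Hence $x_1,\dots,x_i$ is one of the sequences in the definition of $c_i$. All later terms are at most $\nabla_i-1$, and the required bound follows.
\end{proof}

Theorems \ref{thm:hyper} and \ref{thm:critical} rest on a structural result, for which we need some terminology. Fix an $r$-graph $H$ of order $k$ with $h\ge1$ edges. \emph{Safe} will mean $H$-safe.

Let $J$ be a set of vertices and let $\cJ$ be a family of subsets of $J$, each of size at most $r$. The \emph{junta} $(J,\cJ)$ on a set $V\supseteq J$ is the $r$-graph formed by all $r$-sets $e\subseteq V$ with $e\cap J\in\cJ$. A \emph{type} is a function $\rho$ assigning a nonnegative integer to each $A\subseteq J$ with $|A|<r$ and $A\notin\cJ$, such that $\rho(A)\le1$ when $|A|=r-1$. A \emph{block} of type $\rho$ is a copy, disjoint from $J$, of the grid
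\[
\prod_A\{1,\dots,r-|A|\}^{\rho(A)}.
\]
Its \emph{block edges} are the sets $A\cup\ell$, where $\ell$ is an axis-parallel line in one of the $\rho(A)$ directions belonging to $A$. Each vertex of the block lies on $\rho(A)$ lines belonging to $A$. The number of block edges is therefore the size of the block multiplied by
\[
\gamma(\rho)=\sum_A\frac{\rho(A)}{r-|A|}.
\]
When $\rho=0$, a block is a single vertex.

A \emph{template} is a triple $T=(J,\cJ,\rho)$, and its \emph{size} is the largest of $|J|$ and the values of $\rho$. Let $T_m$ be the $r$-graph on $J$ and $m$ disjoint blocks of type $\rho$ that consists of the junta and all block edges. We call $T$ \emph{safe} if every $T_m$ is safe. List $J$ first and then the blocks, each in the same fixed order, and for $n\ge|J|$ let $T(n)$ be the $r$-graph induced by the first $n$ vertices. Then
\begin{equation}\label{eq:template}
e(T(n))=\sum_{A\in\cJ}\binom{n-|J|}{r-|A|}+\gamma(\rho)(n-|J|)+\beta_T(n),
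\end{equation}
where $\beta_T$ is periodic. Juntas are a familiar tool in extremal set theory (see \cite{KL}), and repeated blocks occur in Simonovits's symmetric extremal graphs \cite{Sim}.

\begin{lem}\label{lem:pump}
There is an increasing function $f$, computable from $H$, with $f(s)\ge s+r$ and the following property. If $T$ is a template of size at most $s$ and $T_{f(s)}$ is safe, then $T$ is safe.
\end{lem}

\begin{proof}
Suppose that $G'$ has the same degrees as $T_m$ and contains a copy of $H$. Let $J'$ be the union of $J$ and the at most $k$ blocks that meet this copy. Call the other blocks and their vertices \emph{outer}, and call $e\cap J'$ the \emph{trace} of an $r$-set $e$. There are three kinds of sets $A\subseteq J'$ with $|A|<r$.
\begin{itemize}
\item $A$ is \emph{full} if $A\cap J\in\cJ$, or if $A\subseteq J$, $|A|=r-1$ and $\rho(A)=1$. Every $r$-set with trace $A$ is an edge of $T_m$.
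\item $A$ is \emph{sparse} if $A\subseteq J$, $A\notin\cJ$, $|A|\le r-2$ and $\rho(A)>0$. The edges with trace $A$ are block edges of outer blocks.
\item Otherwise $A$ is \emph{void}. No edge of $T_m$ has trace $A$.
\end{itemize}
Let $z_A$ be the number of edges with trace $A$ in $G'$ minus the corresponding number in $T_m$. Then $z_A\le0$ for full $A$, $z_A\ge0$ for void $A$, and
\[
\sum_A(r-|A|)z_A=0,\qquad \sum_{A\ni v}z_A=d_{T_m[J']}(v)-d_{G'[J']}(v)\quad(v\in J').
\]
For a given $s$ there are only finitely many systems of this form, and we can list them. Integer programming is decidable (see \cite{Sch}). Hence we can compute a number $Z=Z(s)$ such that each system with an integer solution has one with $\sum|z_A|\le Z$. Fix such a solution of our system.

Let $T_{m'}$ consist of $J'$ and $rZ$ outer blocks. In $T_{m'}$, replace the edges inside $J'$ by those of $G'[J']$. For each $A$ with $z_A<0$, delete $-z_A$ edges with trace $A$. Do this so that no outer block meets two deleted edges, and so that a deleted edge with a full trace has its outer vertices in distinct blocks. Partition the outer vertices of the deleted edges into groups, with $z_A$ groups $g$ of size $r-|A|$ for each $A$ with $z_A>0$, and add the corresponding sets $A\cup g$.

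No added set was an edge of $T_{m'}$. Indeed, if $A\cup g$ were one, then $A$ would be sparse and $g$ would be a line with at least two points. That line would lie in a deleted block edge. Two points of a line determine its direction, so this deleted edge would have trace $A$, contrary to $z_A>0$.

The resulting $r$-graph has the degrees of $T_{m'}$ and contains $H$. Since $m'\le k+rZ$, Lemma~\ref{lem:basic}(a) shows that any choice with $f(s)\ge k+rZ(s)$ works.
\end{proof}

The following lemma is proved in Section~\ref{sec:structure}.

\begin{lem}\label{lem:structure}
There is an integer $C$, computable from $H$, such that every optimal sequence with $n\ge C$ terms has a realization $G$ with the following properties.
\begin{itemize}
\item[(a)] $e(G)=e(T(n))$ for some safe template $T$ of size at most $C$.
\item[(b)] $G$ contains a junta $B=(J,\cJ)$ on $V(G)$ with $|J|\le C$ such that each vertex outside $J$ lies in at most $C$ edges of $G\setminus B$.
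\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
By Lemma~\ref{lem:pump}, a finite search produces all safe templates of size at most $C$. For each of them $T(n)$ is safe. So for $n\ge C$, Lemma~\ref{lem:structure}(a) shows that $\sigma(H,n)/r-1$ is the maximum of finitely many known functions of the form \eqref{eq:template}. Beyond a computable $n_0$, the maximum is attained only by functions whose polynomial part is eventually largest when constant terms are ignored. These functions differ by periodic functions, and a maximum of finitely many periodic functions on the integers is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By Lemma~\ref{lem:basic}(c), the $r$-graph formed by all $r$-sets that meet a fixed set of $\tau-1$ vertices is safe. It has $\binom nr-\binom{n-\tau+1}r$ edges. If every $\tau-1$ vertices of $H$ miss at least two edges, then it remains safe when one more edge is added. This gives the lower bound and the ``only if'' statement.

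Let $n$ be large, let $\pi$ be optimal, and take $G$, $B$, $J$ and $\cJ$ from Lemma~\ref{lem:structure}(b). Write $V=V(G)$ and $P=\{v\in J:\{v\}\in\cJ\}$. We have $\emptyset\notin\cJ$, since $G$ contains no large complete $r$-graph. Also $G\setminus B$ has $O(n)$ edges. Therefore the vertices of $P$ have degree of order $n^{r-1}$, all other vertices have degree $O(n^{r-2})$, and
\[
e(G)=|P|\binom n{r-1}+O(n^{r-2}).
\]
By Lemma~\ref{lem:transfer}(a), the degrees in a loose pair differ by less than $h$. Hence, in every realization of $\pi$,
\begin{equation}\label{eq:P}
\text{if $e$ is an edge, $w\in e\setminus P$ and $v\in P\setminus e$, then $e-w+v$ is an edge.}
\end{equation}
It follows that every $r$-subset of $P\cup(V\setminus J)$ that meets $P$ is an edge of $G$, so $|P|\le\tau-1$. The lower bound now forces $|P|=\tau-1$, and the asymptotic formula follows.

Suppose that some $\tau-1$ vertices meet all edges of $H$ but one. We must show that every edge of $G$ meets $P$. Assume that $e_0\in G$ does not. By the pigeonhole principle and a greedy choice, there is a set $Y\subseteq V\setminus(J\cup e_0)$ of size $k+r^2$ such that
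\begin{itemize}
\item the family $\{A\subseteq J:A+y\in G\}$ is the same for all $y\in Y$, and
\item no edge of $G\setminus B$ contains both a vertex of $Y$ and another vertex of $(Y\cup e_0)\setminus J$.
\end{itemize}
Whether an $r$-subset of $J\cup e_0\cup Y$ is an edge then depends only on its intersection with $J\cup e_0$.

Call a nonempty proper subset $A$ of $e_0$ \emph{bad} if, for some $v\in P$, the $r$-sets $(A+v)\cup g$ with $g\subseteq Y$ are not edges. By \eqref{eq:P}, bad sets have size at most $r-2$. Take a maximal family $A_1,\dots,A_s$ of disjoint bad sets, with corresponding vertices $v_1,\dots,v_s\in P$. Choose pairwise disjoint sets $g_j,g_j'\subseteq Y$ with $|g_j|=|A_j|$ and $|g_j'|=r-1-|A_j|\ge1$. Obtain $e_1$ from $e_0$ by substituting $g_j$ for $A_j$ for every $j$. If $e_1$ is not already an edge, replace $e_0$ and the edges $(g_j+v_j)\cup g_j'$ by $e_1$ and the sets $(A_j+v_j)\cup g_j'$. This preserves all degrees.

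We now have a realization containing $e_1$. Extend $e_1$ to a set $W$ of size $k-\tau+1$ by unused vertices of $Y$. The set $W$ contains no bad set and avoids every $g_j'$. Hence all $r$-subsets of $P\cup W$ with exactly one vertex in $P$ are edges. By \eqref{eq:P}, so are all those that meet $P$. Together with $e_1$, these edges contain a copy of $H$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}\mbox{}

\case{Idea of the proof:} We find a clique $S$ of vertices of high degree such that every other vertex is either joined to all of $S$ or has no neighbor outside $S$. If there were many vertices of the first kind, we could make $S$ dominating. Lemma~\ref{lem:transfer} shows that the vertices of $S$ have almost identical neighborhoods, so there are also few nonisolated vertices of the second kind.

\medskip
Assume that $4k<d_1<n-1$, and let $u$ be a vertex of degree $d_1$.

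\begin{cl}\label{cl:split}
Let $S$ be a nonempty clique in a realization $G$ of $\pi$, and let $U$ be the set of vertices outside $S$ that are adjacent to all of $S$. If every edge of $G-S$ lies inside $U$, then $|S\cup U|<k$.
\end{cl}

\begin{proof}
Let $s=|S|$, so that $s<k$. If $|S\cup U|\ge k$, then $G[U]$ is $\cF^{(s)}$-safe by parts (a) and (c) of Lemma~\ref{lem:basic}. By part (b), so is $G-S$. Hence $K_s\vee(G-S)$ is $\cF$-safe. It has more edges than $G$ because $d_1<n-1$, which contradicts optimality.
\end{proof}

If no pair $(u,x)$ were loose, then in any realization all vertices outside $N[u]$ would be isolated. Claim~\ref{cl:split} with $S=\{u\}$ would then give $d_1<k$. So we may choose a loose pair $(u,x)$ with $d(x)$ as small as possible. Let $S=\{v:d(v)\ge d(x)\}$. Then
\begin{equation}\label{eq:notloose}
\pi^{w\to u}\text{ is not graphic for any }w\notin S.
\end{equation}

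Take $G^*$ and $F$ from Lemma~\ref{lem:transfer}. Since $|D(u,x)|\le d_F(u)\le k-1$, part (a) of that lemma gives $d(x)>3k$. In particular $|S|\le k-1$, by Theorem~\ref{thm:YL}. Choose $uz_0\in D(u,x)$, so that $z_0\in V(F)$, and move this edge from $u$ to $x$. The result is a realization $G$ of $\pi$ that contains $xz_0$ but not $uz_0$.

\begin{cl}\label{cl:joined}
Let $G_1$ be a realization of $\pi$ and let $wz$ be an edge of $G_1-S$. Then $z$ is adjacent to $u$. If $G_1$ contains $xz_0$ but not $uz_0$, then $z$ is adjacent to all of $S$.
\end{cl}

\begin{proof}
Suppose that $z$ is not adjacent to $y\in S$. Replacing $wz$ by $yz$ gives a realization of $\pi^{w\to y}$, so $y\ne u$ by \eqref{eq:notloose}. If $y\ne x$, then $y$ now has larger degree than $x$, and we move an edge from $y$ to $x$. In either case we reach a realization of $\pi^{w\to x}$.

Neither deleted edge contains $x$. The first added edge avoids $u$, and the second contains $x$. So these steps neither delete $xz_0$ nor add $uz_0$. Under the additional hypothesis we can therefore replace $xz_0$ by $uz_0$, contradicting \eqref{eq:notloose}.
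\end{proof}

\begin{cl}\label{cl:clique}
The set $S$ is a clique in $G$.
\end{cl}

\begin{proof}
Suppose that $y,y'\in S$ are nonadjacent, labeled so that $y'\ne u$. Both have degree greater than $3k$. By Theorem~\ref{thm:YL}, $y$ has a neighbor $z\ne z_0$ with $d(z)\le2k-4$; note that $z\notin S$. The set $S\cup N[z]\cup\{z_0\}$ has at most $3k-3$ elements, so $y'$ has a neighbor $w$ outside it. Replace $yz,y'w$ by $yy',wz$. In the new realization, $wz$ is an edge outside $S$ and $z$ is not adjacent to $y$. If $y=u$, this contradicts the first statement of Claim~\ref{cl:joined}. If $y\ne u$, then $xz_0$ is still present and $uz_0$ is still absent, so it contradicts the second.
\end{proof}

By Claims \ref{cl:joined} and \ref{cl:clique}, we may apply Claim~\ref{cl:split} to $G$ and $S$. Thus $|S\cup U|\le k-1$. Let $Z$ be the set of nonisolated vertices outside $S\cup U\cup V(F)$. Each vertex of $Z$ has both a neighbor and a nonneighbor in $S$, and it has the same neighborhood in $G$ and $G^*$.

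We bound $|Z|$ by working in $G^*$. Select the pair $(u,x)$ and, for each $y\in S\setminus\{u,x\}$, a pair $(u,y)$ or $(y,x)$ as provided by Lemma~\ref{lem:transfer}(b). The selected pairs form a spanning tree on $S$. Each selected pair $(a,b)$ satisfies $D(a,b)\subseteq F$ and $d_{G^*}(a)>d_{G^*}(b)$. By \eqref{eq:D}, it has $|D(b,a)|\le k-2$.

Every $z\in Z$ is adjacent to exactly one member of some selected pair $(a,b)$. Since $z\notin V(F)$, this member is $b$, and $bz\in D(b,a)$. Hence $|Z|\le(k-2)^2$. The number of positive terms of $\pi$ is therefore at most $(k-1)+k+(k-2)^2\le k^2$. \qed

\subsection{Proof of Lemma \ref{lem:structure}}\label{sec:structure}\mbox{}

\case{Idea of the proof:} After the first $k$ vertices, all loose pairs lie in a single interval of the degree order. If this interval is long, Lemma~\ref{lem:transfer} shows that its vertices are almost interchangeable, which yields a junta with blocks. If it is short, the realizations are shifted outside a bounded set, which yields a junta alone.

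\medskip
In this proof, a quantity is \emph{bounded} if it is at most a number computable from $H$. Let $\pi$ be optimal, with vertex set $V=\{v_1,\dots,v_n\}$ and $d(v_j)=d_j$.

\begin{cl}\label{cl:loose}
If $k\le a<c$ and $(v_a,v_c)$ is loose, then so is $(v_k,v_c)$.
\end{cl}

\begin{proof}
By symmetry, it suffices to show that $d_a=d_k$. We use an exchange argument that is due, for graphs, to Gould, Jacobson and Lehel \cite{GJL}. Put $u=v_a$, and take $G^*$ and $F$ from Lemma~\ref{lem:transfer}. Part (a) of that lemma gives $u\in V(F)$. If $d_a<d_k$, then some $w\notin V(F)$ has $d(w)>d(u)$, and so $|D(w,u)|\ge|D(u,w)|$ in $G^*$. Simultaneously move all edges of $D(u,w)$ from $u$ to $w$ and equally many edges of $D(w,u)$ from $w$ to $u$. The degrees are unchanged, and the new $r$-graph contains the copy of $H$ obtained from $F$ by substituting $w$ for $u$. This copy avoids $u$, contrary to Lemma~\ref{lem:transfer}(a).
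\end{proof}

Let $b>k$ be the largest index for which $(v_k,v_b)$ is loose, and let $b=k$ if there is none. By Claim~\ref{cl:loose}, in every realization of $\pi$,
\begin{equation}\label{eq:shift}
\text{if $k\le a<c$, $c>b$, and $e$ is an edge with $v_c\in e$, $v_a\notin e$, then $e-v_c+v_a$ is an edge.}
\end{equation}
Let $b_0>k$ be a bounded number that is large enough for the argument in Case 1.

\case{Case 1:} $b>b_0$.

Apply Lemma~\ref{lem:transfer} to $(u,x)=(v_k,v_b)$ to obtain $G^*$ and $F$. Move an edge of $D(u,x)$ from $u$ to $x$, and call the resulting realization of $\pi$ by the name $G$. Put
\[
J_1=\{v_1,\dots,v_k,x\}\cup V(F),\qquad Y_1=\{v_1,\dots,v_b\}\setminus J_1 .
\]
Then $G$ and $G^*$ differ only inside $J_1$. For $y\in Y_1$ we have $d_{G^*}(u)>d_{G^*}(y)>d_{G^*}(x)$. Thus in $G^*$ the set $D(y,x)$ is nonempty, and it is disjoint from $F$ because $y\notin V(F)$. Lemma~\ref{lem:transfer}(b) and \eqref{eq:D} now give
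\begin{equation}\label{eq:twins}
D(u,y)\subseteq F\quad\text{and}\quad|D(y,u)|\le h\qquad\text{in $G^*$, for all $y\in Y_1$.}
\end{equation}

\begin{cl}\label{cl:links}
There is a set $Z\subseteq Y_1$ of bounded size such that the following holds with $J=J_1\cup Z$ and $Y=Y_1\setminus Z$. For each $A\subseteq J$ with $|A|<r$, the $(r-|A|)$-graph $L_A=\{g\subseteq Y:A\cup g\in G\}$ is either complete or has maximum degree at most $M=(2r+1)h$.
\end{cl}

\begin{proof}
For $A\subseteq J_1$ with $|A|<r$, let $E_A=\{g\subseteq Y_1:A\cup g\in G^*\}$. It suffices to choose $Z$ so that, for each such $A$, either $E_A$ contains all $(r-|A|)$-subsets of $Y_1$ that are not contained in $Z$, or all vertices outside $Z$ have degree at most $M$ in $E_A$. This is automatic when $|A|=r-1$. Every other set is of the form $A$ or $A+u$ with $u\notin A$ and $|A|\le r-2$. Fix such an $A$, and put $j=r-|A|-1$. By \eqref{eq:twins}, for each $y\in Y_1$,
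\begin{itemize}
\item[(i)] if $g\in E_{A+u}$ and $y\notin g$, then $g+y\in E_A$;
\item[(ii)] at most $h$ of the $j$-sets $g'\subseteq Y_1-y$ satisfy $g'\notin E_{A+u}$ and $g'+y\in E_A$.
\end{itemize}

Consider the Johnson graph on the $j$-subsets of $Y_1$, in which two sets are adjacent if they share $j-1$ elements. Suppose that $g\in E_{A+u}$ is adjacent to $g'\notin E_{A+u}$, with $g\setminus g'=\{y\}$. Then $g'+y=g\cup g'\in E_A$ by (i). By (ii), the number of such adjacent pairs is at most $jh|Y_1|$. On the other hand, the least positive Laplacian eigenvalue of this connected graph is $|Y_1|$ (see \cite[Section 9.1]{BCN}). So a cut whose smaller side has $m$ vertices has at least $m|Y_1|/2$ edges. Hence $E_{A+u}$ or its complement has at most $2rh$ members. Put all vertices of those members into $Z$.

If the complement is the small side, then every $j$-set not contained in $Z$ lies in $E_{A+u}$. By (i), every $(j+1)$-set not contained in $Z$ lies in $E_A$. If $E_{A+u}$ is the small side, then a vertex outside $Z$ has degree $0$ in $E_{A+u}$. By (ii), it has degree at most $h+2rh$ in $E_A$.
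\end{proof}

Let $\cJ$ consist of the edges of $G$ inside $J$ and the sets $A$ for which $L_A$ is complete. Let $B$ be the junta $(J,\cJ)$ on $V$. Give each $y\in Y$ the type $\rho_y$, where $\rho_y(A)$ is the degree of $y$ in $L_A$.

We claim that every edge $e\in G$ not contained in $J\cup Y$ belongs to $B$. Let $A=e\cap J$. By \eqref{eq:shift}, we may replace the vertices of $e$ outside $J\cup Y$ by arbitrary distinct vertices of $Y\setminus e$ and still have an edge. If $e\cap Y=\emptyset$, this shows that $L_A$ is complete. Otherwise a vertex of $e\cap Y$ has degree at least $|Y|-r>M$ in $L_A$, and $L_A$ is complete by Claim~\ref{cl:links}.

Thus $G\setminus B$ consists of the sets $A\cup g$ with $A\notin\cJ$ and $g\in L_A$. Each vertex outside $J$ lies in a bounded number of them, and
\begin{equation}\label{eq:count}
e(G)\le e(B)+\sum_{y\in Y}\gamma(\rho_y),
\end{equation}
with equality only if $B\subseteq G$.

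Next we arrange most of $Y$ into blocks. The number $q$ of types with values at most $M$ is bounded, and so is the least common multiple $\omega$ of their block sizes. Put $\theta=M(M+r+1)$, and form $Y_0\subseteq Y$ as follows. If a type occurs fewer than $\theta+\omega$ times, take all of its vertices. Otherwise take between $\theta$ and $\theta+\omega-1$ of them, so that the number left is divisible by $\omega$. Divide the vertices of each type in $Y\setminus Y_0$ into blocks of that type.

For each $A\notin\cJ$ with $|A|<r$, the function $y\mapsto\rho_y(A)$ on $Y_0$ is the degree sequence of an $(r-|A|)$-graph. This is clear if $|A|=r-1$ or if all edges of $L_A$ lie in $Y_0$. Otherwise its sum is at least $\theta$. The sum is divisible by $r-|A|$, because this is true of the sums over $Y$ and over each block. So Lemma~\ref{lem:real} applies.

In $G[J\cup Y]$, replace each such $L_A$ by this $(r-|A|)$-graph on $Y_0$ together with the lines belonging to $A$ in the blocks. No degree changes, so the resulting $r$-graph $G_1$ is safe.

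Define $m_0=0$ and $m_{l+1}=f(M+|J|+|Y_0|+q\omega m_l)$. For some $l\le q$, no type has its number of blocks in the interval $(m_l,m_{l+1}]$. Call a type \emph{rare} if it has at most $m_l$ blocks, and \emph{frequent} otherwise. Since $|J|$, $|Y_0|$ and $m_q$ are bounded independently of $b_0$, we may assume that a frequent type exists. Let $\rho$ be a frequent type with $\gamma(\rho)$ as large as possible.

Let $J^+$ be the union of $J$, $Y_0$ and all blocks of rare types. Let $\cJ^+$ consist of the edges of $G_1$ inside $J^+$ and the sets $A\subseteq J^+$ with $|A|<r$ and $A\cap J\in\cJ$. Extending $\rho$ by zero gives a template $T=(J^+,\cJ^+,\rho)$ of size at most $M+|J|+|Y_0|+q\omega m_l$. The $r$-graph $T_{m_{l+1}}$ is an induced subgraph of $G_1$, so $T$ is safe by Lemma~\ref{lem:pump}.

Since $\omega$ divides $|Y\setminus J^+|$, at least $|Y\setminus J^+|$ vertices of $T(n)$ lie in complete blocks outside $J^+$. By the choice of $\rho$ and \eqref{eq:count},
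\[
e(T(n))\ge e(B)+\sum_{y\in Y\cap J^+}\gamma(\rho_y)+\gamma(\rho)\,|Y\setminus J^+|\ge e(B)+\sum_{y\in Y}\gamma(\rho_y)\ge e(G).
\]
As $T(n)$ is safe and $\pi$ is optimal, equality holds throughout. This proves (a). Equality in \eqref{eq:count} gives $B\subseteq G$, which proves (b).

\case{Case 2:} $b\le b_0$.

Let $G$ be any realization of $\pi$. Identify $v_j$ with $j$, and write $[j]=\{1,\dots,j\}$. For $r$-sets $e,e'$ of positive integers, write $e\preceq e'$ if $e\cap[b_0]=e'\cap[b_0]$ and, for each $s$, the $s$th smallest element of $e$ is at most that of $e'$. By \eqref{eq:shift}, if $e\preceq e'$ and $e'\in G$, then $e\in G$.

For $b_0\le j\le n-r$ and an $r$-set $e$, obtain $e^{(j)}$ by replacing the elements of $e$ that exceed $j$ by $j+1,j+2,\dots$. Let $B_j$ be the set of $r$-sets $e\subseteq V$ with $e^{(j)}\in G$. Then $B_j$ is a junta with $J=[j]$, and $G\subseteq B_j$ because $e^{(j)}\preceq e$.

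Put $j_0=b_0$ and $j_{l+1}=j_l+f(j_l)$. Suppose that $G$ and $B_{j_l}$ agree on $[j_{l+1}]$. By Lemma~\ref{lem:pump}, the template given by $B_{j_l}$ and $\rho=0$ is then safe, so $G=B_{j_l}$ by optimality. Both (a) and (b) follow, provided that this happens for a bounded $l$.

Suppose that it fails for $l=0,\dots,L$, and choose $e_l\in B_{j_l}\setminus G$ with $e_l\subseteq[j_{l+1}]$. If $l<l'$ and $e_l\preceq e_{l'}$, then $e_l\subseteq[j_{l'}]$ gives $e_l\preceq e_{l'}^{(j_{l'})}\in G$. This would put $e_l$ in $G$. Hence
\[
e_l\subseteq[j_{l+1}]\ \text{ for all }l,\qquad e_l\not\preceq e_{l'}\ \text{ for all }l<l'.
\]
The finite sequences of $r$-sets with these two properties form a finitely branching tree that depends only on $H$. By Dickson's Lemma \cite{Dic}, every infinite sequence of $r$-sets has two terms, in order, related by $\preceq$, so the tree has no infinite branch. By K\H{o}nig's Lemma it is finite, and an exhaustive search finds its height. Thus $L$ is bounded.

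Taking $C$ larger than all the bounded quantities in the two cases completes the proof. \qed

\end{document}
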